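\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\cale}{\mathcal E}
\newcommand{\calv}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Albanese fibrations of surfaces with slope slightly above four}
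\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type whose Albanese map is a fibration of genus $g$, and write $K_S^2=4\chi(\calo_S)+\delta$. Ling and L\"u found the sharp bound $g\le 3\chi(\calo_S)+1$ for $\delta\le 0$ and $\chi(\calo_S)\ge 2$. We determine the largest value of $g$ for every pair of invariants with $\delta\geq 0$, $\chi(\calo_S)\ge 2\delta+8$ and $(\delta+8)^2<10K_S^2$. When moreover $(\delta+6)^2\le 8K_S^2$, the sharp bound reads
$$g\le\begin{cases}1+\frac18(\delta+6)K_S^2,&\text{if $\delta$ is even};\\[1mm] 1+\frac18(\delta+3)(K_S^2+1),&\text{if $\delta$ is odd}.\end{cases}$$
We find exactly where this formula gives way to a second one. For any constant $c$, the result extends to $\delta^2\le c\chi(\calo_S)$ once $\chi(\calo_S)$ is large. If $\delta\ne1$, the extremal surfaces are birationally double covers of bundles of Fermat curves over an elliptic curve. For even $\delta$ in the range of the displayed bound, we also determine the irreducible components of their moduli space.
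\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
All varieties are defined over $\mathbb C$. Let $S$ be a minimal surface of general type whose Albanese image is a curve $C$, and let
$$f:\,S\longrightarrow C$$
be the resulting Albanese fibration. We denote by $g$ the genus of a general fiber, and write $\chi=\chi(\calo_S)$ and $K^2=K_S^2$. Surfaces with given $\chi$ and $K^2$ form a bounded family \cite{Gie}, so only finitely many values of $g$ occur for each pair.

\begin{question}\label{que-main}
What is the largest value of $g$ for given $\chi$ and $K^2$?
\end{question}

Ling and L\"u \cite[Theorem\,1.2]{LL} proved that
\begin{equation}\label{eqn-LL}
K^2\le 4\chi\quad\Longrightarrow\quad g\le\max\{6,\,3\chi+1\}.
\end{equation}
They showed that the value $3\chi+1$ is attained on the line $K^2=4\chi$, and that $g$ can grow quadratically in $\chi$ along sequences whose slopes $K^2/\chi$ have a limit as close to $4$ as one likes. They asked how the upper bound behaves when $K^2>4\chi$. For hyperelliptic $f$ they had obtained a quadratic bound in \cite{LLhyp}, following work of Ishida \cite{Ish} on the line $K^2=4\chi$.

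We answer Question \ref{que-main}, with no assumption on the fibers, in an unbounded two-dimensional region above that line. We consider pairs of integers with
\begin{equation}\label{eqn-range}
4\chi\le K^2\le \tfrac92\chi-4 .
\end{equation}
Put $\delta=K^2-4\chi$, let $\eps\in\{0,1\}$ be the parity of $\delta$, and set
$$w=K^2+\eps,\qquad n=\frac{\delta+6-3\eps}{2},\qquad u=\Big\lfloor\frac{n-1}{2}\Big\rfloor .$$
Finally define
\begin{equation}\label{eqn-G}
g_j=1+\frac{(n-j)(w+2j^2)}{4}\quad(0\le j\le u),\qquad G=G(\chi,K^2)=\max\{g_0,\,g_u\}.
\end{equation}

\begin{theorem}\label{thm-main}
Let $(\chi,K^2)$ be a pair of integers satisfying \eqref{eqn-range}.
\begin{enumerate}[$(1)$]
\item Suppose that $(\delta+8)^2<10K^2$. Then every Albanese fibration of a minimal surface of general type with these invariants has genus
\begin{equation}\label{eqn-main}
g\le G(\chi,K^2).
\end{equation}
This applies whenever $w\ge 2u(n-u)$, for instance whenever $(\delta+6)^2\le 8K^2$, and in that case the bound is
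\begin{equation}\label{eqn-linear}
g\le g_0=\begin{cases}1+\frac18(\delta+6)K^2,&\text{if $\delta$ is even};\\[1mm] 1+\frac18(\delta+3)(K^2+1),&\text{if $\delta$ is odd}.\end{cases}
\end{equation}
\item For every $c>0$ there is a number $\chi_0(c)$ such that \eqref{eqn-main} also holds if $\delta^2\le c\chi$ and $\chi\ge\chi_0(c)$.
\item Every pair satisfying \eqref{eqn-range} is realized by a minimal surface of general type with an Albanese fibration of genus $G(\chi,K^2)$. Hence the bounds in $(1)$ and $(2)$ are sharp for each pair, and \eqref{eqn-linear} fails for each pair with $w<2u(n-u)$.
\end{enumerate}
\end{theorem}

In particular there is a sharp linear bound on every line $K^2=4\chi+\delta$ with $\delta\geq 0$, once $\chi$ is large. For $\chi\ge 2\delta+8$ the first maxima are as follows.
\begin{center}\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\delta$&$0$&$1$&$2$&$3$&$4$&$5$&$6$\\\hline
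$\max g$&$3\chi+1$&$2\chi+2$&$4\chi+3$&$3\chi+4$&$5\chi+6$&$4\chi+7$&$6\chi+10$\\\hline
\end{tabular}\smallskip
\end{center}

To describe the extremal surfaces, let $B_m\subset\bbp^2$ be the Fermat curve of degree $m\ge2$, with its group $\Gamma_m\cong(\bbz/m)^2$ of diagonal automorphisms. Choose an elliptic curve $A$ and an isomorphism $\Gamma_m\cong A[m]$, so that $\Gamma_m$ acts on $A$ by translations. We call $Y=(A\times B_m)/\Gamma_m$ a \emph{Fermat bundle of degree $m$}. It is a $B_m$-bundle over $A/\Gamma_m$, and it has an elliptic fibration $p:Y\to B_m/\Gamma_m=\bbp^1$.

\begin{theorem}\label{thm-main-2}
In the situation of Theorem \ref{thm-main}\,$(1)$ or $(2)$, suppose that $g=G(\chi,K^2)$. Then
\begin{enumerate}[$(i)$]
\item $q(S)=1$, and $S$ has an involution $\sigma$ preserving every fiber of $f$;
\item if $\delta=1$, then $f$ is hyperelliptic;
\item if $\delta\ne1$, then $\sigma$ has exactly $\eps$ isolated fixed points, and the minimal model $Y$ of $S/\sigma$ is a Fermat bundle of degree $n-j$, where $j\in\{0,u\}$ satisfies $g_j=G$; the branch curve $R\subset Y$ has degree $2(n-j)$ on the fibers of $p$;
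\item if $\delta$ is even and $K^2>2u(n-u)$, then $j=0$, the curve $R$ has at most simple singularities, and the canonical model of $S$ is a flat double cover of $Y$ branched along $R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-main-3}
Assume that \eqref{eqn-range} holds, that $\delta$ is even and that $K^2>2u(n-u)$. Let $\mathcal M$ be the moduli space of surfaces with these invariants and with an Albanese fibration of genus $G(\chi,K^2)$. Then $\mathcal M$ has exactly $\frac12\varphi\big(\frac\delta2+3\big)$ irreducible components, where $\varphi$ is Euler's function. Each of them has dimension $4\chi-\frac32\delta$.
\end{theorem}

\begin{remark}
(1). A Fermat bundle of degree $3$ is a bielliptic surface with group $(\bbz/3)^2$. So for $\delta=0$ the three theorems give back \cite[Theorems\,1.2\,(1), 1.3 and 1.4]{LL} when $\chi\ge8$. For $\delta=0$ and smaller $\chi$ we add nothing to \cite{LL}.

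(2). If $\chi\ge160$ and $\delta\ge 0$, then \eqref{eqn-range} follows from $(\delta+8)^2<10K^2$. So the upper limit in \eqref{eqn-range} removes only finitely many pairs from Theorem \ref{thm-main}\,(1).

(3). One has $G>\delta\chi/2$. Therefore, along a sequence of pairs satisfying \eqref{eqn-range}, the largest genus is $O(\chi)$ if and only if $K^2-4\chi$ stays bounded.
\end{remark}

The proof starts from the combination of Xiao's technique \cite{Xiao} with the second multiplication map, which is due to Lu and Zuo \cite{LZ18,LZ19}. It shows that $S$ is birationally a double cover of a fibered surface $Y$ when $g$ is large. This reduction is also used in \cite{LL}, and a parallel one for surfaces of maximal Albanese dimension with $K^2<\frac92\chi$ in \cite{LZsev,Conti}. For $\delta=0$ the relevant $Y$ is bielliptic. For $\delta>0$ it can have positive Kodaira dimension, and the branch curve can have singular points of high multiplicity. Both phenomena raise the genus, and both contribute to $\delta$. The main task is to find the best way of sharing $\delta$ between them. An inequality for abelian covers of $\bbp^1$ singles out the Fermat curves, and the elliptic fibration $p$ limits the multiplicities. The two extreme choices give $g_0$ and $g_u$.

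We do not settle the following question.

\begin{question}\label{que-open}
Does \eqref{eqn-main} hold for all pairs satisfying \eqref{eqn-range}?
\end{question}

By Theorem \ref{thm-dichotomy}, a counterexample must be birationally a double cover of a surface of general type with much smaller volume and very large Albanese genus. Remark \ref{rem-cubic} shows that, up to the value of a constant, the question is equivalent to a cubic bound on $g$ for surfaces of arbitrary slope.

Section \ref{sec-preliminaries} collects the tools. The upper bounds are proved in Section \ref{sec-bound}, and the surfaces attaining them are constructed in Section \ref{sec-exam}. Theorems \ref{thm-main-2} and \ref{thm-main-3} are proved in Section \ref{sec-reaching}.

\section{Preliminaries}\label{sec-preliminaries}
In this section $E$ is an elliptic curve. The letter $F$ denotes a general fiber of any fibration over $E$, and $\equiv$ denotes numerical equivalence. Our general reference for surfaces is \cite{BHPV}.

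\subsection{Double cover fibrations}\label{sec-double}
Let $h:Y\to E$ be a relatively minimal fibration of genus $\gamma\ge2$. Then $K_Y$ is nef. If $h$ is not locally trivial, then $\chi(\calo_Y)>0$, and the slope inequality \cite{CH,Xiao} states that
\begin{equation}\label{eqn-slope}
K_Y^2\ge\frac{4(\gamma-1)}{\gamma}\chi(\calo_Y).
\end{equation}

Let now $S$ be a minimal surface of general type with $q(S)=1$ and Albanese fibration $f:S\to E$ of genus $g$. If $\alpha_1,\alpha_2$ is a basis of $H^1(S,\bbz)$, then $2g-2=|c_1(S)\cup\alpha_1\cup\alpha_2|$, so $g$ is a deformation invariant.

Suppose that $\sigma$ is an involution of $S$ with $f\circ\sigma=f$, and that it has $t$ isolated fixed points. Blowing them up gives a diagram
$$\xymatrix{\wt S\ar[r]^-{\pi}\ar[d]_-{\beta}&W\ar[r]^-{\rho}&Y\ar[d]^-{h}\\ S\ar[rr]^-{f}&&E}$$
Here $W=\wt S/\sigma$ is smooth, and $\rho$ is a contraction onto a relatively minimal fibration $h$, whose genus we call $\gamma$. Note that $q(Y)=1$. The double cover $\pi$ is given by a line bundle $L_W$ and a smooth curve $R_W\in|2L_W|$. The isolated fixed points correspond to $(-2)$-curves $Z_1,\dots,Z_t\subset R_W$, and
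\begin{equation}\label{eqn-H}
\beta^*K_S=\pi^*H,\qquad\text{where}\quad H=K_W+L_W-\tfrac12\sum Z_l .
\end{equation}
Thus $H$ is nef, $H^2=K^2/2$ and $H\cdot F=g-1$.

Factor $\rho$ into blow-ups at points $x_i$, and let $\cale_i$ be the total transforms in $W$ of the exceptional curves. Let $\nu_i$ be the multiplicity at $x_i$ of the image of $R_W$. Put
$$R=\rho_*R_W,\qquad N=K_Y+\rho_*L_W,\qquad j_i=\lfloor\nu_i/2\rfloor-1,\qquad \Sigma=\sum j_i .$$
Then $K_W+L_W=\rho^*N-\sum j_i\cale_i$ and $N\cdot F=g-1$.

\begin{lemma}\label{lem-double}
One has $j_i\ge0$ for all $i$, and
\begin{align}
\chi&=2\chi(\calo_Y)+\tfrac12N\cdot(N-K_Y)-\tfrac12\sum j_i(j_i+1),\label{eqn-chi}\\
K^2&=2N^2-2\sum j_i^2+t,\label{eqn-K}\\
\delta&=2N\cdot K_Y-8\chi(\calo_Y)+2\Sigma+t.\label{eqn-delta}
\end{align}
In particular $t$ and $\delta$ have the same parity.
\end{lemma}
\begin{proof}
The first two equalities are the usual formulas for a double cover \cite[V.22]{BHPV}, and they imply the third. Suppose that $\nu_i\le1$. Then the induced double cover of the surface containing $x_i$ is smooth above $x_i$. Its birational map to the minimal surface $S$ is therefore regular there. Hence $\beta$ contracts every curve lying over $x_i$, and every curve of $W$ over $x_i$ is one of the $Z_l$. This is impossible, as one of them is a $(-1)$-curve.
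\end{proof}

\subsection{Standard bundles and Fermat bundles}\label{sec-fermat}
By a \emph{standard bundle} we mean a surface $Y=(A\times B)/\Gamma$, where $\Gamma$ is a finite group of translations of an elliptic curve $A$, acting faithfully on a curve $B$ with $B/\Gamma\cong\bbp^1$. It has two fibrations
$$h:\,Y\longrightarrow E=A/\Gamma,\qquad p:\,Y\longrightarrow\bbp^1,$$
and $h$ is the Albanese map. Every bielliptic surface is a standard bundle. So is every surface with $q=1$ which has a locally trivial fibration of genus at least $2$ over $E$: take for $\Gamma$ the image of $\pi_1(E)$ in the automorphism group of the fiber.

We also write $A$ for a smooth fiber of $p$. One has $\chi(\calo_Y)=0$, $b_2(Y)=2$, $A^2=F^2=0$ and $A\cdot F=|\Gamma|$. The local monodromies $c_i\in\Gamma$ at the branch points of $B\to\bbp^1$ generate $\Gamma$ and have sum zero. If $m_i$ is the order of $c_i$, then the singular fibers of $p$ are of the form $m_iA_i$ with $A_i$ smooth, and
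$$K_Y\equiv\theta A,\qquad\text{where}\quad\theta=-2+\sum\Big(1-\frac1{m_i}\Big).$$

\begin{lemma}\label{lem-group}
Let $Y$ be a standard bundle with $\theta\ge0$, and let $N$ be a divisor with $\ell:=N\cdot A>0$. Put $\kappa=|\Gamma|/\ell$ and $M=N\cdot K_Y+3$.
\begin{enumerate}[$(1)$]
\item One has $\kappa\le M$. If equality holds, then $Y$ is a Fermat bundle of degree $M$, and $\ell=M$.
\item If $\kappa>9$, then $\kappa(\ell-1)\le M(M-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma\cong\bbz/a\times\bbz/m$ with $a\mid m$. Every $m_i$ divides $\ell$, so $m$ divides $\ell$. Hence $\kappa=am/\ell\le a$, and $v:=\ell/a$ is a positive integer. As $M\ge3$, we may assume that $a\ge3$.

Let $r$ be a prime, and suppose that $r^e>1$ is the largest power of $r$ dividing $a$. The images of the $c_i$ generate $\Gamma/r\Gamma\cong(\bbz/r)^2$ and have sum zero, so at least three of them are non-zero. The corresponding $m_i$ are divisible by $r^e$. Thus the numbers $b_i=\gcd(m_i,a)$ satisfy $\prod b_i\ge a^3$. The function $1-1/b$ is strictly concave in $\log b$, so
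$$\sum\Big(1-\frac1{m_i}\Big)\ge\sum\Big(1-\frac1{b_i}\Big)\ge\Big(1-\frac1a\Big)\sum\frac{\log b_i}{\log a}\ge3\Big(1-\frac1a\Big).$$
Therefore $\theta\ge1-3/a$. In case of equality there are exactly three $m_i$, all equal to $a$. Then $\Gamma\cong(\bbz/a)^2$, and $B\to\bbp^1$ is the maximal abelian cover of exponent $a$ branched at three points, which is the Fermat cover $B_a\to\bbp^1$. We now have
$$M=3+\theta\ell\ge3+v(a-3)\ge a\ge\kappa,$$
and (1) follows.

In (2) we have $a\ge10$ and $\kappa(\ell-1)\le a(va-1)$. If $v=1$, this is at most $M(M-1)$. If $v\ge2$, then $M\ge2a-3\ge\frac32a$ and $M-1\ge v(a-3)\ge\frac23va$, so $M(M-1)\ge va^2$.
\end{proof}

Let $Y$ be a Fermat bundle of degree $m\ge2$. We write $A_0=A/m$ for the common numerical class of $A_1,A_2,A_3$, and put $\Phi=F/m$. Then
$$A_0^2=\Phi^2=0,\qquad A_0\cdot\Phi=1,\qquad K_Y\equiv(m-3)A_0 .$$

\begin{lemma}\label{lem-pic}
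If $a+\frac{m-3}2\in\bbz$, then there is a line bundle $L\equiv\Phi+aA_0$ on $Y$. It is unique up to $\Pic^0(Y)$.
\end{lemma}
\begin{proof}
The isomorphism class of $\calo_A(m\cdot0)$ is invariant under translation by $A[m]$. The Brauer group of $\mathbb C(\bbp^1)$ vanishes, so this class descends to a line bundle of degree $m$ on the generic fiber of $p$. An extension $L_0$ to $Y$ has $L_0\cdot A_0=1$, that is, $L_0\equiv\Phi+a_0A_0$. The number $a_0+\frac{m-3}2=\frac12L_0\cdot(L_0+K_Y)$ is an integer, so we can take $L=L_0+(a-a_0)A_1$.

Let $\eta$ be a numerically trivial line bundle. After a twist by $\Pic^0(Y)=h^*\Pic^0(E)$ it is torsion, so it has the same restriction to all smooth fibers $A$ of $p$. After a further twist this restriction is trivial. Then $\eta$ lies in the group generated by $A_1-A_3$ and $A_2-A_3$, which has order at most $m^2$. For the same reason this group contains $h^*\ker\big(\Pic^0(E)\to\Pic^0(A)\big)$, which has order $m^2$. Hence $\eta\in\Pic^0(Y)$.
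\end{proof}

The next inequality is of the kind used by Ein and Lazarsfeld \cite{EL} for curves through very general points. Here it holds at all points.

\begin{lemma}\label{lem-curve}
Let $\Delta$ be an irreducible curve on a Fermat bundle, not contained in a fiber of $p$. Let $e_i$ be its multiplicities at finitely many distinct, possibly infinitely near, points. Then $\Delta^2\ge\sum e_i(e_i-1)$.
\end{lemma}
\begin{proof}
Put $y=\Delta\cdot A_0$, and let $\tilde g$ be the genus of the normalization of $\Delta$. The normalization has degree $my$ over $\bbp^1$, and has at most $y$ points on each of the three multiple fibers. By the Riemann--Hurwitz formula, $2\tilde g-2\ge(m-3)y=K_Y\cdot\Delta$. By adjunction, $2\tilde g-2\le\Delta^2+K_Y\cdot\Delta-\sum e_i(e_i-1)$.
\end{proof}

\subsection{Xiao's technique and the second multiplication map}\label{sec-xiao}
The following statement is a variant of the slope estimates of Lu and Zuo \cite{LZ18,LZ19}. We give the proof, by their method, in the form that we need.

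\begin{lemma}\label{lem-involution}
Let $f:S\to E$ be a fibration of genus $g$ on a minimal surface of general type. If
$$(9\chi-2K^2)(g-1)>4K^2,$$
then $S$ has an involution over $E$ whose quotient fibration has genus $\gamma$ with $g\ge4\gamma+2$.
\end{lemma}
\begin{proof}
Suppose that there is no such involution. In particular $f$ is not hyperelliptic. Let $0\subset\calv_1\subset\dots\subset\calv_l=f_*\omega_S$ be the Harder--Narasimhan filtration. Let $r_i$ be the rank of $\calv_i$, let $\mu_1>\dots>\mu_l\ge0$ be the slopes of the successive quotients, and put $\mu_{l+1}=0$. Then $\chi=\sum r_i(\mu_i-\mu_{i+1})$.

The sheaf $\calv_i$ defines a subsystem of $|K_F|$. Let $d_i$ be the degree of its moving part, and put $d_{l+1}=2g-2$. Xiao's lemma \cite{Xiao} says that
$$K^2\ge\sum_{k=1}^{s}(d_{i_k}+d_{i_{k+1}})(\mu_{i_k}-\mu_{i_{k+1}})$$
for all $1\le i_1<\dots<i_s<i_{s+1}=l+1$. Taking all indices, and then only $1$ and $l$, we get
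\begin{equation}\label{eqn-xiao}
K^2\ge2\sum d_i(\mu_i-\mu_{i+1}),\qquad K^2\ge(2g-2)(\mu_1+\mu_l).
\end{equation}

Let $\mathcal F_i\subset f_*\omega_S^{\otimes2}$ be the image of $\Sym^2\calv_i$, and let $s_i$ be its rank. The sheaf $\mathcal F_i/\mathcal F_{i-1}$ is a quotient of $\Sym^2\calv_i$, so its degree is at least $2\mu_i(s_i-s_{i-1})$. By Noether's theorem $\mathcal F_l$ has full rank. Hence
\begin{equation}\label{eqn-second}
K^2+\chi=\deg f_*\omega_S^{\otimes2}\ge2\sum s_i(\mu_i-\mu_{i+1}).
\end{equation}

We have $d_l+s_l=5r_l-5$. We claim that $d_i+s_i\ge5r_i-4$ for $i<l$. Drop the index $i$. The case $r=1$ is clear. If $r\ge2$, the subsystem maps $F$, with some degree $e$, onto a non-degenerate curve of degree $c\ge r-1$ in $\bbp^{r-1}$. Then $d=ec$, and Castelnuovo's estimate \cite[III.2]{ACGH} gives $s\ge r+\min\{c,\,2r-3\}$.
\begin{itemize}
\item If $e\ge3$, then $d+s\ge3(r-1)+2r-1=5r-4$.
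\item If $e=1$, then $d\ge2r-1$ by Clifford's theorem, because $1<r<g$ and $F$ is not hyperelliptic. Hence $s\ge3r-3$, and the claim holds.
\item If $e=2$ and $3c\ge4(r-1)$, then $c\ge r$, and $d+s\ge\min\{3c+r,\,2c+3r-3\}\ge5r-4$.
\item Suppose that $e=2$ and $3c<4(r-1)$. The map $S\dashrightarrow\bbp(\calv_i)$ has degree two onto its image, so it defines an involution of $S$ over $E$. Let $\gamma$ be the genus of the quotient of $F$. The hyperplane series on this quotient is non-special by Clifford's theorem. So $\gamma\le c-(r-1)<c/4\le(g-1)/4$, which we have excluded.
\end{itemize}
Adding \eqref{eqn-second} to the first inequality in \eqref{eqn-xiao} now gives $2K^2+\chi\ge10\chi-8\mu_1-2\mu_l$. By the second inequality in \eqref{eqn-xiao},
$$9\chi-2K^2\le8(\mu_1+\mu_l)\le\frac{4K^2}{g-1},$$
contrary to the hypothesis.
\end{proof}

\section{The upper bound on the genus of the Albanese fibration}\label{sec-bound}
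The upper bounds in Theorem \ref{thm-main} will be deduced from the following result, which holds on the whole range \eqref{eqn-range}.

\begin{theorem}\label{thm-dichotomy}
Let $S$ be a minimal surface of general type satisfying \eqref{eqn-range}, with an Albanese fibration of genus $g$. Then either $g\le G(\chi,K^2)$, or $S$ is birationally a double cover of a minimal surface $Y$ of general type with $q(Y)=1$ and Albanese genus $\gamma$ such that
\begin{equation}\label{eqn-exception}
(\delta+8)^2\ge10K^2,\qquad 5\le K_Y^2<\frac{\delta^2}{K^2},\qquad \frac{\gamma-1}{K_Y^2}>\frac{g-1}{4\delta}>\frac{K^2}{32}.
\end{equation}
\end{theorem}

We begin with some numerical observations. Condition \eqref{eqn-range} means that $\delta\ge0$ and $\chi\ge2\delta+8$. Hence
\begin{equation}\label{eqn-large}
w\ge K^2\ge9\delta+32 .
\end{equation}
We have $n\ge3$ unless $\delta=1$, in which case $n=2$ and $w>K^2$. So in all cases
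\begin{equation}\label{eqn-half}
g_0-1=\frac{nw}4>\frac{K^2}2 .
\end{equation}
Moreover $4(g_j-g_0)=j\big(2j(n-j)-w\big)$, and $j(n-j)$ is strictly increasing for $0\le j\le u$. It follows that
\begin{equation}\label{eqn-max}
g_j<G\quad\text{for }0<j<u,\qquad\text{and}\qquad G=g_0\iff w\ge2u(n-u).
\end{equation}

To prove Theorem \ref{thm-dichotomy} we may suppose that $g\ge g_0$. Since $\chi\ge(g-1)(g(C)-1)$, inequality \eqref{eqn-half} forces $C$ to be an elliptic curve $E$. Since $9\chi-2K^2\ge8$, it also shows that Lemma \ref{lem-involution} applies. So every surface satisfying \eqref{eqn-range} with $g\ge g_0$ is as follows.

\begin{assumption}\label{assumption}
Condition \eqref{eqn-range} holds, $q(S)=1$ and $g\ge g_0$. The surface $S$ has an involution $\sigma$ over $E$ with $g\ge4\gamma+2$, for which we use the notation of Section \ref{sec-double}.
\end{assumption}

We distinguish three cases according to the quotient $Y$.

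\begin{proposition}\label{prop-ruled}
Under Assumption \ref{assumption}, suppose that $\gamma=0$. Then $\delta=1$ and $g=g_0$.
\end{proposition}

\begin{proposition}\label{prop-standard}
Under Assumption \ref{assumption}, suppose that $\gamma\ge1$ and that $Y$ is not of general type. Then $\delta\ne1$ and $g\le G$. If $g=G$, then $t=\eps$, and there is $j\in\{0,u\}$ with $g_j=G$ such that $Y$ is a Fermat bundle of degree $n-j$, $R\cdot A=2(n-j)$ and $\Sigma=j+\eps$.
\end{proposition}

\begin{proposition}\label{prop-general}
Under Assumption \ref{assumption}, suppose that $Y$ is of general type. Then \eqref{eqn-exception} holds.
\end{proposition}

Together these propositions give Theorem \ref{thm-dichotomy}. They are proved in the three subsections below.

\begin{proof}[Proof of Theorem \ref{thm-main}\,$(1)$ and $(2)$]
The hypothesis of (1) contradicts the first inequality in \eqref{eqn-exception}, so $g\le G$. Let us check that this hypothesis holds if $w\ge2u(n-u)$. For $\delta\le70$ it follows from \eqref{eqn-large}. For $\delta>70$ we use $2u(n-u)\ge(n^2-4)/2$, which gives
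$$10K^2\ge\tfrac54(\delta+3)^2-30>(\delta+8)^2 .$$
The remaining assertions of (1) follow from \eqref{eqn-max} and from $2u(n-u)<n^2/2\le(\delta+6)^2/8$.

If $\delta^2\le c\chi$, then \eqref{eqn-exception} gives $K_Y^2<c/4$ and $\gamma>\chi/8$. Minimal surfaces of general type with $K_Y^2<c/4$ fall into finitely many deformation classes \cite{Gie}, so $\gamma$ is bounded in terms of $c$. We choose $\chi_0(c)$ so large that \eqref{eqn-exception} is impossible for $\chi\ge\chi_0(c)$.
\end{proof}

\subsection{The quotient is ruled}
Hyperelliptic Albanese fibrations are studied in detail in \cite{LLhyp}. In our range a short direct estimate is enough. The choice of the ruled model goes back to Xiao; see \cite[\S\,2.2]{LLhyp}.

\begin{proof}[Proof of Proposition \ref{prop-ruled}]
Choose the contraction $\rho$ onto a $\bbp^1$-bundle so that $\Sigma$ is minimal. If $x_i$ is a point of $Y$ itself, the elementary transformation at $x_i$ replaces $\cale_i$ by $\rho^*F-\cale_i$. So it replaces $j_i$ by $g-1-j_i$ and leaves the other $j_{i'}$ unchanged. Hence $j_i\le(g-1)/2$ for such a point. An exceptional curve joins the branch curve only when the multiplicity is odd. By induction, $\nu_{i'}\le2\lceil\nu_i/2\rceil$ whenever $x_{i'}$ is infinitely near to $x_i$. We conclude that $j_i\le(g+1)/2$ for all $i$.

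Put $c=-N\cdot K_Y$ and $e=\lfloor\delta/2\rfloor$, so that $n=e+3-\eps$ and $K^2\ge18e+32$. Since $K_Y^2=F^2=0$ and $K_Y\cdot F=-2$, we have $N^2=c(g-1)$. By \eqref{eqn-chi}, $cg/2\ge\chi$, so $c\ge1$. By \eqref{eqn-K} and \eqref{eqn-delta},
\begin{equation}\label{eqn-ruled}
2c(g-1)\le K^2-\eps+2\sum j_i^2,\qquad\Sigma\le c+e .
\end{equation}

{\bf Case I: $c\ge e+3$.} Inserting $2\sum j_i^2\le(g+1)(c+e)$ in \eqref{eqn-ruled} gives $(c-e)(g-3)\le K^2+4e$. Thus $g-1\le2+(K^2+4e)/3<K^2/2$, contradicting \eqref{eqn-half}.

{\bf Case II: $2\le c\le e+2$.} Using $\sum j_i^2\le(c+e)^2$ we get
$$4(g-1)\le K^2+\frac{4(c+e)^2}{c}\le w+2e^2+12e+8<(e+2)w\le nw .$$
This contradicts $g\ge g_0$.

{\bf Case III: $c=1$.} Now $4(g-1)\le2w+4(e+1)^2-4\eps$. If $\eps=0$, the right side is less than $(e+3)w=nw$. If $\eps=1$, it equals $2w+4e(e+2)$, which is at most $(e+2)w=nw$, with equality only for $e=0$. Hence $\delta=1$ and $g=g_0$.
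\end{proof}

\subsection{The quotient has Kodaira dimension zero or one}

\begin{proof}[Proof of Proposition \ref{prop-standard}]
We first show that $Y$ is a standard bundle. If $\gamma\ge2$, then $h$ is locally trivial by \eqref{eqn-slope}, and this is clear. If $\gamma=1$, the canonical bundle formula gives $K_Y\equiv\lambda F$ with $\lambda\ge\chi(\calo_Y)\ge0$, and either $\lambda=0$ or $\lambda\ge\frac12$. In the second case \eqref{eqn-delta} gives $\delta\ge2\lambda(g-5)\ge g-5$, contrary to \eqref{eqn-large} and \eqref{eqn-half}. So $K_Y\equiv0$, and $Y$ is bielliptic.

In particular $\theta\ge0$, and $Y$ contains no rational curve. Hence $\rho$ contracts the curves $Z_l$, and
$$\ell:=N\cdot A=H\cdot\rho^*A>0,\qquad R\cdot A=2\ell .$$
Let $\kappa$ and $M\ge3$ be as in Lemma \ref{lem-group}, and put $J=n-M$. Expressing $N$ in the basis $A,F$ gives $N^2=2(g-1)/\kappa$. So \eqref{eqn-K} and \eqref{eqn-delta} become
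\begin{align}
4(g-1)&=\kappa(w+2Q),\qquad\text{where}\quad Q=\sum j_i^2-\frac{t+\eps}2,\label{eqn-genus}\\
\Sigma&=J+\frac{3\eps-t}2 .\label{eqn-sum}
\end{align}

\begin{claim}\label{claim-Q}
One has $J\ge0$ and $Q\le J\cdot\min\{J,\,\ell-1\}$. The second inequality is strict if $t\ge2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim-Q}]
We first bound $j_i$. On the surface containing $x_i$, the fiber over $\bbp^1$ through $x_i$ has simple normal crossing support. The part of the branch curve which is horizontal for $p$ has intersection number $2\ell$ with this fiber. So $\nu_i\le2\ell+1$ if $x_i$ lies on one component of the fiber, and $\nu_i\le\ell+2\le2\ell+1$ if it lies on two. Hence $j_i\le\ell-1$.

Recall that $t$ has parity $\eps$. If $t\ne1$, then \eqref{eqn-sum} gives $\Sigma\le J$, and the claim follows.

Let $t=1$. Then $\Sigma=J+1$ and $Q=\sum j_i^2-1$. The exceptional $(-2)$-curve $Z_1$ has class $\cale_i-\cale_{i'}$ for some $i,i'$. As $(K_W+L_W)\cdot Z_1=-1$, we have $(j_i,j_{i'})=(b,b+1)$ for some $b\ge0$. The other $j$'s have sum $J-2b\ge0$, so each is at most $\min\{J,\ell-1\}$. Moreover
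$$j_i^2+j_{i'}^2-1=2b(b+1)\le2b\cdot\min\{J,\,\ell-1\},$$
because $b+1\le2b\le J$ if $b\ge1$. Summing up proves the claim.
\end{proof}

Since $n=M+J\ge3$, we see that $\delta\ne1$. Note also that $2J\le2(n-3)\le\delta$.

{\bf Case I: $J>u$ and $\kappa\le9$.} By \eqref{eqn-genus}, Lemma \ref{lem-group}\,(1) and \eqref{eqn-large},
$$4(g-1)\le Mw+18J^2\le Mw+9\delta J<nw,$$
which contradicts $g\ge g_0$.

{\bf Case II: $J>u$ and $\kappa>9$.} Both parts of Lemma \ref{lem-group} apply, and they give
$$4(g-1)\le Mw+2M(M-1)(n-M).$$
Here $M\le n-u-1=\lfloor n/2\rfloor$, and the right side increases with $M$ in this range. At $M=n-u-1$ the product $M(M-1)(n-M)$ equals $(u-1)u(u+1)$ if $n=2u+1$, and $u(u+1)^2$ if $n=2u+2$. In both cases it is at most $(n-u)u^2+u$. As $w>2u$, we obtain
$$4(g-1)\le(n-u)(w+2u^2)-w+2u<4(g_u-1).$$
So $g<G$.

{\bf Case III: $J\le u$.} By Claim \ref{claim-Q}, Lemma \ref{lem-group}\,(1) and \eqref{eqn-max},
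$$4(g-1)=\kappa(w+2Q)\le M(w+2J^2)=4(g_J-1)\le4(G-1).$$
Suppose that $g=G$. Then $g_J=G$, so $J\in\{0,u\}$. Next $\kappa=M$, so $Y$ is a Fermat bundle of degree $M=n-J$, and $\ell=M$. Finally $Q=J^2$, so $t\le1$. Hence $t=\eps$, and $\Sigma=J+\eps$ by \eqref{eqn-sum}.
\end{proof}

\subsection{The quotient is of general type}
We use the Hodge index theorem, as is customary in the study of slopes of double cover fibrations; cf.\ \cite{BZ,CS}.

\begin{proof}[Proof of Proposition \ref{prop-general}]
The surface $Y$ is minimal, and $h$ is its Albanese fibration. Put
$$y=K_Y^2,\qquad\chi'=\chi(\calo_Y)\ge1,\qquad s=\frac{g-1}{2(\gamma-1)} .$$
The class $H-s\rho^*K_Y$ is orthogonal to $F$, so its square is at most zero. This says that $2H\cdot\rho^*K_Y\ge K^2/(2s)+sy$. As $K_Y$ is nef, \eqref{eqn-H} gives $N\cdot K_Y\ge H\cdot\rho^*K_Y$. So by \eqref{eqn-delta},
\begin{equation}\label{eqn-hodge}
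\delta\ge\frac{K^2}{2s}+sy-8\chi' .
\end{equation}
By \eqref{eqn-slope} and $g\ge4\gamma+2$,
\begin{equation}\label{eqn-positive}
sy-8\chi'\ge\frac{2\chi'}{\gamma}(g-1-4\gamma)>0 .
\end{equation}
Hence $2s\delta>K^2>9\delta$. Thus $\delta>0$ and $s>9/2$, that is, $g-1>9(\gamma-1)$.

Suppose that $y\le4\chi'$. Then $\gamma\le6\chi'$ by \eqref{eqn-LL}, and \eqref{eqn-hodge} and \eqref{eqn-positive} give
$$3\delta>g-1-4\gamma>\tfrac59(g-1)-4 .$$
Consequently
$$g-1<\frac{27\delta+36}5<\frac{(\delta+3)(9\delta+32)}8\le g_0-1,$$
a contradiction.

Therefore $y\ge4\chi'+1\ge5$, and \eqref{eqn-hodge} yields
$$\delta\ge\frac{K^2}{2s}+(s-2)y+2 .$$
Using $y\ge5$, we get $\delta+8\ge K^2/(2s)+5s\ge\sqrt{10K^2}$. Using $s-2>s/2$ instead, we get
$$\delta>\frac{K^2}{2s}+\frac{sy}2\ge\sqrt{K^2y}.$$
So $y<\delta^2/K^2$ and $sy<2\delta$. The latter means that $(\gamma-1)/y>(g-1)/(4\delta)$. Finally $g-1\ge nw/4>\delta K^2/8$. This proves \eqref{eqn-exception}.
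\end{proof}

\begin{remark}\label{rem-cubic}
Question \ref{que-open} cannot be separated from the problem for arbitrary slope.

(1). Let $X$ be any minimal surface of general type with $q(X)=1$ and Albanese genus $g_X$. Let $S$ be the double cover defined by $8K_X$ and a smooth member of $|16K_X|$. Then $S$ is minimal, $q(S)=1$, and
$$K^2=162K_X^2,\qquad\chi=2\chi(\calo_X)+36K_X^2,\qquad g-1=18(g_X-1).$$
Since $K_X^2\ge2\chi(\calo_X)$ by \eqref{eqn-slope}, these invariants satisfy \eqref{eqn-range}. So a positive answer would give $g_X=O\big((K_X^2)^3\big)$ for all $X$.

(2). Conversely, $n-u\ge\delta/4$ and $w+2u^2\ge\delta^2/8$, so $G-1\ge\delta^3/128$. If $g>G$, then \eqref{eqn-exception} and \eqref{eqn-large} give $\delta>9K_Y^2$ and $\gamma-1>K_Y^2\,\delta^2/512>(K_Y^2)^3/7$. So the answer is positive if $g_X\le1+(K_X^2)^3/7$ for all $X$ as above with $K_X^2\ge5$.
\end{remark}

\section{Examples}\label{sec-exam}
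The following example, taken with $j=0$ and $j=u$, proves Theorem \ref{thm-main}\,(3). The idea of imposing one point of high multiplicity on the branch curve and applying Reider's theorem comes from \cite[\S\,5]{LLhyp} and \cite[\S\,4]{LL}, where it is used on ruled surfaces.

\begin{example}\label{exam}
Let $(\chi,K^2)$ satisfy \eqref{eqn-range}, let $0\le j\le u$, and let $Y$ be any Fermat bundle of degree $m=n-j$. We construct a minimal surface $S$ of general type, birational to a double cover of $Y$, such that
$$q(S)=1,\qquad\chi(\calo_S)=\chi,\qquad K_S^2=K^2,\qquad g=g_j .$$
\end{example}

Put $k=j+1$. Then $m\ge2$ and $1\le k\le m$. By Lemma \ref{lem-pic} there is a line bundle
\begin{equation}\label{eqn-L}
L\equiv\Phi+aA_0,\qquad\text{where}\quad2a=2\chi+2\eps+k(k-1)-m+3 .
\end{equation}
Choose a smooth fiber $A'$ of $p$ and a point $x_0\in A'$ with $L|_{A'}\cong\calo(mx_0)$. If $\eps=1$, choose also a second smooth fiber $A''$, a point $x_1\in A''$ with $2L|_{A''}\not\cong\calo(2mx_1)$, and a point $x_2$ infinitely near to $x_1$ in a direction transverse to $A''$. Let $W\to Y$ be the blow-up of these points, with total exceptional divisors $\cale_0,\cale_1,\cale_2$. Let $Z=\cale_1-\cale_2$, a $(-2)$-curve, and let $\wt A',\wt A''$ be the strict transforms of the two fibers. For $\eps=0$ everything involving $A''$, $x_1$ or $x_2$ is to be omitted. Suppressing pull-backs, we set
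$$L_W=L-k\cale_0-\eps(\cale_1+2\cale_2),\qquad T=\wt A'+\eps(\wt A''+Z),$$
$$D=2L_W-\eps Z,\qquad P=D-T-K_W,\qquad H=K_W+\tfrac12D .$$
With $b=2a-(2+\eps)m+3$, the numerical classes are
$$\begin{aligned}
P&\equiv2\Phi+bA_0-2k\cale_0-\eps(4\cale_1+3\cale_2),\\
D&\equiv2\Phi+2aA_0-2k\cale_0-3\eps(\cale_1+\cale_2),\\
2H&\equiv2\Phi+(2a+2m-6)A_0-2j\cale_0-\eps(\cale_1+\cale_2).
\end{aligned}$$

\begin{lemma}\label{lem-nef}
The classes $P$, $D$ and $H$ are nef, and $D^2\ge P^2\ge5$. Moreover $P$ has degree at least $2$ on every irreducible curve not contained in $T$.
\end{lemma}
\begin{proof}
By \eqref{eqn-range}, $2\chi\ge8n-8+12\eps$. Also $2k+(3+\eps)m\le2+(3+\eps)n$. Hence
\begin{equation}\label{eqn-b}
b-k^2-k-12\eps=2\chi-10\eps+6-2k-(3+\eps)m\ge(5-\eps)n-4+2\eps\ge6 .
\end{equation}
In particular $P^2=4(b-k^2)-25\eps\ge5$. Since $2a\ge b$, we have $D^2\ge P^2$.

Let $\Delta\equiv xA_0+y\Phi$ be an irreducible curve on $Y$ not contained in a fiber of $p$. Then $y=\Delta\cdot A_0$ is a positive integer. Let $e_i$ be the multiplicity of $\Delta$ at $x_i$, and put $(b_0,b_1,b_2)=(k,2,2)$. A product of two consecutive integers is non-negative, so $(e_i-b_iy)(e_i-b_iy-1)\ge0$. Together with Lemma \ref{lem-curve} this gives
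$$2xy=\Delta^2\ge\sum e_i(e_i-1)\ge y\sum\big(2b_ie_i-b_i^2y-b_i\big).$$
It follows from \eqref{eqn-b} that
$$2x+(b-1)y-\sum2b_ie_i\ge(b-1-k^2-k-12\eps)\,y\ge5 .$$
In each of $P$, $D$ and $2H$, the coefficient of $A_0$ is at least $b-1$, and the coefficient of $-\cale_i$ is at most $2b_i$. So all three have degree at least $5$ on the strict transform of $\Delta$.

Every other irreducible curve of $W$ lies in a fiber over $\bbp^1$. It is either numerically equivalent to $A_0$ or $mA_0$, or is one of the last five curves in the following table of intersection numbers.
$$\begin{array}{c|cccccc}
&A_0&\wt A'&\cale_0&\wt A''&Z&\cale_2\\\hline
P&2&2m-2k&2k&2m-4&1&3\\
D&2&2m-2k&2k&2m-3&0&3\\
2H&2&2m-2j&2j&2m-1&0&1
\end{array}$$
The lemma follows.
\end{proof}

\begin{lemma}\label{lem-smooth}
A general member of $|D|$ is smooth, and it is disjoint from $Z$ if $\eps=1$.
\end{lemma}
\begin{proof}
As $P$ is nef and $P^2\ge5$, Reider's theorem \cite{Rei} says that every base point of $|K_W+P|=|D-T|$ lies on an effective divisor of $P$-degree at most $1$. By Lemma \ref{lem-nef} such a point lies on $T$. So by Bertini's theorem a general member of $|D|$ is smooth away from $T$.

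By the Kawamata--Viehweg vanishing theorem $H^1(W,D-T)=0$, so every section of $D|_T$ extends to $W$. We look at the components of $T$.
\begin{itemize}
\item On the elliptic curve $\wt A'$, which is a connected component of $T$, the bundle $D$ is $\calo(2(m-k)x_0)$. This is trivial or of degree at least $2$.
\item On $\wt A''$ it is $2L|_{A''}-3x_1$. This is very ample if $m\ge3$. If $m=2$, it is the class of a point, which differs from $x_1=\wt A''\cap Z$ by the choice of $x_1$.
\item On $Z$ it is trivial.
\end{itemize}
So a general section of $D|_T$ has no zero on $Z$, and has only simple zeros on the rest of $T$. A general member of $|D|$ therefore misses $Z$ and is smooth at its points on $T$.
\end{proof}

Let $\pi:\wt S\to W$ be the double cover defined by $L_W$ and the smooth curve $D+\eps Z$, with $D$ general. If $\eps=1$, the reduced preimage of $Z$ is a $(-1)$-curve. Let $\beta:\wt S\to S$ be its contraction, or the identity if $\eps=0$. Then $\beta^*K_S=\pi^*H$, so $K_S$ is nef. Using \eqref{eqn-L} we find
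$$\begin{aligned}
\chi(\calo_S)&=\tfrac12L_W\cdot(L_W+K_W)=\tfrac12\big(2a+m-3-k(k-1)\big)-\eps=\chi,\\
K_S^2&=2H^2=4(a+m-3)-2j^2-\eps=4\chi+2(m+j)-6+3\eps=K^2 .
\end{aligned}$$
In particular $S$ is minimal of general type. Since $D\cdot F>0$, the induced map $f:S\to E$ has connected fibers. Their genus is given by
$$g-1=H\cdot F=m(a+m-3)=\frac{m(w+2j^2)}4=g_j-1 .$$
Finally $L_W\equiv\frac12D+\frac\eps2Z$, where $D$ is nef and big and $Z$ is smooth. So $H^1(W,-L_W)=0$ by the Kawamata--Viehweg vanishing theorem. Hence $q(S)=q(W)=1$, and $f$ is the Albanese fibration. This completes the construction, and with it the proof of Theorem \ref{thm-main}.

\section{The Albanese fibrations reaching the upper bound}\label{sec-reaching}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
Since $g=G\ge g_0$, Assumption \ref{assumption} holds, which gives (i). Under our hypotheses \eqref{eqn-exception} is impossible, so $Y$ is not of general type by Proposition \ref{prop-general}. Propositions \ref{prop-ruled} and \ref{prop-standard} now give (ii) and (iii).

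In the situation of (iv) we have $g_u<g_0$, so $j=0$ and $\Sigma=0$. Thus all multiplicities $\nu_i$ are at most $3$, which means that $R$ has only simple singularities. The corresponding double cover of $Y$ has only rational double points \cite[III.7]{BHPV}, and its canonical class is the pull-back of $N$. Since $N\cdot A>0$ and $N\cdot F>0$, the class $N$ is a positive combination of $A$ and $F$, hence ample. So this double cover is the canonical model of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-3}]
Here $n=\delta/2+3\ge3$. Consider triples $(Y,L,R)$, where $Y$ is a Fermat bundle of degree $n$, the line bundle $L$ is as in \eqref{eqn-L} with $m=n$, $k=1$ and $\eps=0$, and $R\in|2L|$ is a reduced curve with at most simple singularities. Both $L$ and $K_Y+L$ are ample. So the associated double cover is a canonical model with $q=1$. Its invariants are $(\chi,K^2)$, and its Albanese genus is $g_0=G$. Conversely, by Theorem \ref{thm-main-2} and \eqref{eqn-chi}, every point of $\mathcal M$ arises in this way.

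The surface $S$ determines the triple up to isomorphism. Indeed $K^2\ge8n$ by \eqref{eqn-large}, so $g-1\ge2n^2>4\gamma$, where $\gamma=(n-1)(n-2)/2$. Two different involutions of a general fiber with quotients of genus $\gamma$ would force $g\le4\gamma+1$ by the Castelnuovo--Severi inequality. So the covering involution is unique.

We next classify the Fermat bundles. The two fibrations of $Y$ are intrinsic: $h$ is the Albanese map, and $p$ corresponds to the other isotropic ray. A smooth fiber of $p$ is an \'etale cover of $E$, and transport along these fibers identifies $H_1(E,\bbz/n)$ with the Galois group $\Gamma_n$ of $p|_F$. So the local monodromies become elements $c_1,c_2,c_3\in H_1(E,\bbz/n)$ with sum zero, and $c_1,c_2$ is a basis. The surface $Y$ is recovered from $(E,c_1,c_2)$, and every basis occurs. The intersection number $e=c_1\cdot c_2\in(\bbz/n)^*$ is unchanged by even permutations of the $c_i$, and changes sign under odd ones. Hence $\pm e$ is an invariant of $Y$. The Fermat bundles with invariant $\pm e$ are parametrized, with finite fibers, by the irreducible modular curve $X_e$ of triples $(E,c_1,c_2)$ with $c_1\cdot c_2=e$.

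By Lemma \ref{lem-pic}, the possible $L$ on a given $Y$ form a torsor under the elliptic curve $\Pic^0(Y)$. The class $2L-K_Y\equiv2\Phi+(2\chi-\delta)A_0$ is ample. By Kodaira vanishing and Riemann--Roch,
$$h^0(Y,2L)=2L^2-L\cdot K_Y=4\chi-\tfrac32\delta .$$
The admissible curves $R$ form an open subset of $|2L|$, which is non-empty by Example \ref{exam} with $j=0$. So the data $(E,c_1,c_2,L,R)$ over $X_e$ form an irreducible variety $T_e$ of dimension $4\chi-\frac32\delta+1$.

The group $\Aut(Y)$ contains the translations by $A$ as a subgroup of finite index. The stabilizer of $(L,R)$ is finite, because its elements lift to $S$. Each non-empty fiber of $T_e\to\mathcal M$ is a finite union of orbits, and so has dimension one. Hence the image $\mathcal M_e$ is an irreducible constructible set of dimension $4\chi-\frac32\delta$.

We have shown that $\mathcal M$ is the disjoint union of the sets $\mathcal M_e=\mathcal M_{-e}$, indexed by $(\bbz/n)^*/\{\pm1\}$. They have the same dimension, and disjoint irreducible constructible sets have different closures. So their closures are the $\varphi(n)/2$ irreducible components of $\mathcal M$.
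\end{proof}

\end{document}
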